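\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Two-Stage Group Testing\\ with a Pooled Second Stage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the worst-case number of tests needed to find $s$ defectives among $t$ samples in two stages, for fixed $s$ and $t\to\infty$. Vorobyev's algorithm, like those based on list-decoding codes, needs at least $e(s-O(1))\ln t$ tests. We shorten the first stage and resolve the polynomially many remaining candidates with pools. The resulting rate is higher for every $s\ge5$, and by more than $30\%$ for $5\le s\le10$. For $s=5$ it rises from $0.145$ to $0.194$, against the information-theoretic bound $0.2$. For large $s$ the algorithm uses at most $e(s-1.61\sqrt s)\ln t$ tests. This saving is optimal up to a factor $O(\sqrt{\log s})$ unless the random coding bound for list-decoding codes can be improved.
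\end{abstract}

\section{Introduction}\label{sec::intro}

In group testing, which goes back to Dorfman~\cite{dorfman}, exactly $s$ of $t$ samples are defective. A test takes a subset of the samples, called a pool, and reports without error whether it contains a defective. A \textit{$p$-stage} algorithm runs its tests in $p$ batches and chooses each batch after seeing the earlier outcomes. It must always identify the defective set.

Let $N_p(t,s)$ be the least worst-case number of tests of such an algorithm. The optimal \textit{rate} is
$$
R_p(s)=\varliminf_{t\to\infty}\frac{\log t}{N_p(t,s)},
$$
where $\log$ denotes the binary logarithm. Counting outcomes gives $R_p(s)\le1/s$. One stage gives only $R_1(s)=O(\log s/s^2)$~\cite{dr82,lectures}, whereas two stages give a rate of order $1/s$~\cite{dr83,dgv}.

\subsection{Previous results}

General background can be found in~\cite{duhwang}. The classical two-stage algorithms start with a disjunctive list-decoding code~\cite{dr83} or a selector~\cite{dgv}, and then test a bounded list of samples one by one. For $k$ defectives and growing list size, random constant-weight list-decoding codes attain the rate~\cite{dvps14}
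\begin{equation}\label{eq::rho}
\varrho(k)=\log\left(1+\frac{(k-1)^{k-1}}{k^k}\right).
\end{equation}
Note that $1/\varrho(k)=(e\ln2)k+O(1)$.

Vorobyev~\cite{v19} proved that $R_2(2)=1/2$ and gave a lower bound on $R_2(s)$ for all $s>2$~\cite[Theorem~4]{v19}. That bound is at most $\varrho(s-1)$, as its term with $k=s-1$ shows, and it equals $\varrho(s-1)$ in the cases tabulated there. We know of no better published bound for any $s\ge5$. His second stage also consists of a bounded number of individual tests. In~\cite{v20} he allowed the first stage to leave a large but sparse family of candidate sets, and obtained the rate $1/3$ for $s=3$ with five stages.

For our numerical values we use two bounds on non-adaptive algorithms:
\begin{equation}\label{eq::R1}
1/R_1(2)\le3.19,\qquad R_1(3)\ge0.141.
\end{equation}
The first follows from the bound $R_1(2)\ge0.31349$ of Coppersmith and Shearer~\cite{cs}. The second is the random coding bound of~\cite{gpv}, tabulated there as $0.142$.

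\subsection{Outline}

Section~\ref{sec::pre} describes the first stage and the candidate sets that it leaves. In Section~\ref{sec::sDef} we prove a general lower bound on $R_2(s)$ (Theorem~\ref{th::general}), compare it with~\cite{v19} in Table~\ref{table::comp}, and deduce in Theorem~\ref{th::large} that
$$
1/R_2(s)\le(e\ln2)s-3.04\sqrt s
$$
for large $s$. The leading constant is not improved. Section~\ref{sec::5def} refines the algorithm to get $R_2(5)\ge0.194$. Section~\ref{sec::limit} shows that a substantially larger asymptotic saving would require better list-decoding codes. Open problems are stated in Section~\ref{sec::conclusion}.

\section{Preliminaries}\label{sec::pre}

Write $[t]=\{1,\ldots,t\}$ and $a^+=\max(a,0)$, and let $h$ be the binary entropy function. A stage with $N$ tests is a binary $N\times t$ matrix $X$. For $S\subset[t]$, let $x(S)$ be the union (coordinatewise OR) of the columns indexed by $S$. A vector $y$ \textit{covers} a column if the support of the column lies in that of $y$. A matrix is \textit{$j$-separable} if distinct $j$-sets of columns have distinct unions. Thus $N_1(t,j)$ is the least number of rows of a $j$-separable matrix with $t$ columns.

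We use the hypergraph approach of~\cite{dvps16,v19}. For an outcome $y$ of the first stage, the hypergraph $H_y$ has vertex set $[t]$, and its edges are the $s$-sets $S$ with $x(S)=y$.

Fix $\lambda>0$, $\varepsilon>0$ and a rational $w\in(0,1)$ with $h(w)>(\lambda+\varepsilon)w$. Let $N$ be the least positive integer for which $n=wN$ is an integer and
\begin{equation}\label{eq::t}
t\le2^{-(\lambda+\varepsilon)n}\binom Nn.
\end{equation}
Then $(\log t)/N\to h(w)-(\lambda+\varepsilon)w$. The columns of the first-stage matrix $X$ are independent uniform vectors of length $N$ and weight $n$. Every outcome $y$ has weight $zn$ for some $z\in[1,s]$, and only such vectors are considered below.

For $1\le j\le s$ and $v>0$ put
\begin{multline}\label{eq::phi}
\phi_j(z,v)=j\min(z,s-j)\log(1+v)-j\log v-j\lambda\\
+(z-s+j)^+\log\big((1+v)^j-1\big),
\end{multline}
and define
$$
\phi_j(z)=\inf_{v>0}\phi_j(z,v),\qquad \phi_0(z)=zh(1/z)-\lambda.
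$$
If $v\le2^{1/j}-1$, the last term of~\eqref{eq::phi} is not positive. Hence for all $z$
\begin{equation}\label{eq::flat}
\phi_j(z)\le j(\lambda_j-\lambda),
\end{equation}
where, with the convention $1/0=\infty$,
\begin{align*}
\lambda_j&=(s-j)\log(1+v_j)-\log v_j,\\
v_j&=\min\{2^{1/j}-1,\ 1/(s-j-1)^+\}.
\end{align*}

These functions count extensions of a set to an edge. For $|C|=s-j$, let $\sigma_y(C)$ be $t^j$ times the probability, given the columns of $C$, that the union of $x(C)$ and $j$ new random columns equals $y$. We claim that always
\begin{equation}\label{eq::sigma}
\sigma_y(C)\le2^{n(\phi_j(z)-\varepsilon)}.
\end{equation}
Indeed, we may assume that $y$ covers $x(C)$. Then $y$ has $d\ge(z-s+j)^+n$ ones outside $x(C)$. The new columns must vanish outside $y$ and must not all vanish in any of these $d$ rows. Mark each of their ones by a factor $v$. As their total weight is $jn$, the number of choices is at most
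$$
v^{-jn}(1+v)^{j(zn-d)}\big((1+v)^j-1\big)^d.
$$
This expression decreases in $d$, so~\eqref{eq::t} gives~\eqref{eq::sigma}.

The number of edges of $H_y$ can be far above its expectation. The next lemma shows that a bounded set of vertices is responsible for this. Bounded quantities and implied constants do not depend on $t$ or $y$.

\begin{lemma}\label{lem::kernel}
With probability tending to $1$, the following holds for every $y$ and every set $K_0\subset[t]$ of bounded size. There is a set $K\supset K_0$ of bounded size, and each edge of $H_y$ can be given a \textit{type} in $\{0,\ldots,s\}$, so that:
\begin{enumerate}
\item an edge of type $j$ has at most $j$ vertices outside $K$, and an edge of type $s$ is disjoint from $K_0$;
\item for $j\ge1$ there are $O(2^{n\phi_j(z)})$ edges of type $j$, and there are none if $\phi_j(z)<0$;
\item $y$ covers $O(1+2^{n\phi_0(z)})$ columns of $X$.
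\end{enumerate}
\end{lemma}

The proof, given in the Appendix, iterates the deletion method of R\"odl and Ruci\'nski~\cite{rr}; see also~\cite{jr}. The algorithm has three steps.
\begin{enumerate}
\item Run the tests of a matrix $X$ that satisfies Lemma~\ref{lem::kernel}.
\item From the outcome $y$, compute $K$ and the types.
\item Test the vertices of $K$ individually. In the same stage, run pools that avoid $K$ and identify the defectives outside $K$.
\end{enumerate}
If edges of high types are absent, these pools have to find only a few defectives, and so a non-adaptive search is affordable.

\section{Algorithm for $s$ defectives}\label{sec::sDef}

Let $J(z)$ be the largest $j\in\{2,\ldots,s\}$ with $\phi_j(z)\ge0$, and let $J(z)=2$ if there is no such $j$. Put
\begin{align*}
\mu(z)&=\Big(\min\big\{\phi_0(z),\ \max_{2\le j\le s}\phi_j(z)\big\}\Big)^+,\\
b&=\sup_{1\le z\le s}\max\left\{\phi_1(z)^+,\ \frac{\mu(z)}{R_1(J(z))}\right\}.
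\end{align*}
The number $b$ depends on $s$ and $\lambda$, but not on $w$ or $\varepsilon$.

\begin{theorem}\label{th::general}
For all $s\ge3$, $\lambda>0$ and $0<w<1$,
\begin{equation}\label{eq::main}
R_2(s)\ge\frac{h(w)-\lambda w}{1+bw}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th::general}]
We may assume that the numerator is positive and, by continuity, that $w$ is rational. Apply Lemma~\ref{lem::kernel} with $K_0=\emptyset$ and a small $\varepsilon$. Let $W$ be the set of vertices outside $K$ that lie in edges of type at least $2$. Let $U$ be the set of non-isolated vertices outside $K\cup W$. With $J=J(z)$, the lemma gives
$$
|U|=O(2^{n\phi_1(z)}),\qquad |W|=O(2^{n\mu(z)}),
$$
and for every edge $S$ the set $S\setminus K$ is either a single vertex of $U$ or a subset of $W$ of size at most $J$.

Take a $J$-separable matrix with $|W|+J$ columns and delete $J$ of them. The remaining matrix is $j$-separable for every $j\le J$, since two $j$-sets can be padded with the same $J-j$ deleted columns. Assign its columns to the vertices of $W$. Assign distinct columns to the vertices of $U$, and zero columns to all other vertices. The sets $W$ and $U$ share the same rows, so $(b+o(1))n$ rows are enough.

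The second stage consists of these tests, the pool $U$, and individual tests of the vertices of $K$. Let $S$ be the defective set. The individual tests give $S\cap K$, and hence $|S\setminus K|$. If the pool $U$ is positive, then $S\setminus K$ is one vertex of $U$, and we read off its column. Otherwise $S\setminus K$ is a subset of $W$ of known size at most $J$, and separability determines it.

The total number of tests is at most $(1+bw+o(1))N$. Letting $t\to\infty$ and then $\varepsilon\to0$ gives~\eqref{eq::main}.
\end{proof}

Table~\ref{table::comp} compares our bounds with $\varrho(s-1)$. The parameters for $6\le s\le10$ are in the Appendix, and the value for $s=5$ is proved in Section~\ref{sec::5def}.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.3}
\caption{Lower bounds on $R_2(s)$}
\label{table::comp}
\centering
\begin{tabular}{||c||c|c|c|c|c|c||}
\hline
$s$&5&6&7&8&9&10\\\hline
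$\varrho(s-1)$&0.145&0.114&0.094&0.080&0.069&0.061\\\hline
new&0.194&0.150&0.126&0.105&0.090&0.080\\\hline
\end{tabular}
\end{table}

To treat large $s$ we need the following bound of D'yachkov~\cite{lectures}. As noted in~\cite{gpv}, it appears there without proof, so we include one in the Appendix.

\begin{lemma}\label{lem::sep}
$R_1(j)\ge(2\ln2-o(1))/j^2$ as $j\to\infty$.
\end{lemma}

\begin{theorem}\label{th::large}
For every $s\ge6$ we have $R_2(s)>\varrho(s-1)$. As $s\to\infty$,
\begin{equation}\label{eq::large}
\frac1{R_2(s)}\le e\ln2\,\Big(s-(\ln2-o(1))\sqrt{2es}\Big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th::large}]
For an integer $k$ with $2\le k<s$, take
$$
\lambda=kh(1/k),\qquad w=1/(1+2^\lambda).
$$
Then $h(w)-\lambda w=\log(1+2^{-\lambda})=\varrho(k)$. Put
$$
\Lambda=\log\frac k{k-1},\qquad \tau_j=-\log\big(1-(1-1/k)^j\big).
$$
The numbers $\tau_j$ decrease in $j$. The concavity of $zh(1/z)$ and the choice $v=1/(k-1)$ in~\eqref{eq::phi} give
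\begin{align}
\phi_0(z)&\le(z-k)\Lambda,\label{eq::phi0}\\
\phi_j(z)&\le j(z-k)\Lambda-(z-s+j)^+\tau_j.\label{eq::phij}
\end{align}

For the first claim let $k=s-1\ge5$. Then $(1-1/k)^{k+1}\ge(4/5)^6>1/k$, so $\tau_j\ge\tau_s>\Lambda$. If $z=k+\theta$ with $0\le\theta\le1$, then $z-s+j=j-1+\theta\ge j\theta$. It follows that $\phi_1\le0$, and that for $j\ge2$ the right-hand side of~\eqref{eq::phij} is negative on all of $[1,s]$. By compactness it is bounded away from $0$.

Now decrease $\lambda$ by a small $\eta>0$ and keep $w$. The functions $\phi_j$ with $j\ge2$ stay negative, so $b\le\eta$. Theorem~\ref{th::general} gives
$$
R_2(s)\ge\frac{\varrho(k)+\eta w}{1+\eta w}>\varrho(k).
$$

For~\eqref{eq::large}, let $\kappa=1/(2\ln2)$ and $k=s-\ell$, where
$$
\ell=\Big\lfloor\tfrac32\sqrt{(e\ln2)s/\kappa}\Big\rfloor.
$$
Write $z=s-u$. If $u>\ell$, all $\phi_j(z)$ are negative. Let $0\le u\le\ell$. Since $\tau_s\to-\log(1-1/e)$, we have $\tau_j\ge1/2$ for all $j$ when $s$ is large. By~\eqref{eq::phij}, $\phi_j(z)\ge0$ implies $j-u\le2j\ell\Lambda$. As $\ell\Lambda=O(s^{-1/2})$, this gives $J(z)\le u+O(1)$.

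By Lemma~\ref{lem::sep}, $1/R_1(J(z))\le\kappa u^2+o(s)$ uniformly in $u$. Also $\mu(z)\le(\ell-u)\Lambda$ by~\eqref{eq::phi0}, and $\phi_1(z)\le\ell\Lambda$. The maximum of $u^2(\ell-u)$ is $4\ell^3/27$, so
$$
b\le(1+o(1))\frac{4\kappa}{27}\ell^3\Lambda.
$$
Finally, $w/\varrho(k)\to\ln2$ and $\Lambda\ln2=(1+o(1))/s$. Therefore
\begin{align*}
\frac1{R_2(s)}&\le(e\ln2)(s-\ell)+\frac{4\kappa\ell^3}{27s}+o(\sqrt s)\\
&=(e\ln2)\big(s-\tfrac23\ell\big)+o(\sqrt s),
\end{align*}
which is~\eqref{eq::large}.
\end{proof}

\section{Algorithm for 5 defectives}\label{sec::5def}

For $s=5$ it pays to use fewer than $5\log t$ tests at the first stage. Then $H_y$ can have polynomially many edges of type $5$. We show that they form components of bounded size, and we treat each component as one sample. Edges of a matching are treated in this way in the multistage algorithms of~\cite{v20}.

\begin{theorem}\label{th::five}
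$R_2(5)\ge0.194$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th::five}]
Take $\lambda=2.688$ and $w=1/8$. From~\eqref{eq::flat} we get, for all $z$,
\begin{equation}\label{eq::five}
\begin{gathered}
\phi_1\le0.558,\quad \phi_2\le0.168,\quad \phi_5\le0.308,\\
\phi_3\le-0.23,\quad \phi_4\le-0.14.
\end{gathered}
\end{equation}
We also need
\begin{equation}\label{eq::sum}
\phi_5(z)^++3.19\,\phi_2(z)^+\le0.558.
\end{equation}
By~\eqref{eq::five} it is enough to consider the case where both terms are positive. Since $\phi_5(z,1/4)\le1.037z-3.44$, this forces $z\ge3.3$. For such $z$ we have $\phi_2(z,1/3)\le0.285-0.362(z-3)$. The resulting bound on the left-hand side of~\eqref{eq::sum} decreases in $z$ and is below $0.546$ at $z=3.3$. This proves~\eqref{eq::sum}.

Call a set $C$ with $1\le|C|\le4$ \textit{rich} for $y$ if $\sigma_y(C)>2^{-n/100}$. Call an edge of $H_y$ \textit{poor} if it has no rich subset. For a sufficiently large constant $L$, the next two propositions hold with probability tending to $1$, simultaneously for all $y$.

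\begin{proposition}\label{pr::rich}
There are no $L$ pairwise disjoint rich sets.
\end{proposition}

\begin{proposition}\label{pr::poor}
Every connected component of the hypergraph of poor edges has at most $5L$ vertices.
\end{proposition}

We first deduce the theorem. Let $K_0$ be the union of a maximal family of disjoint rich sets. It has bounded size and meets every rich set. Apply Lemma~\ref{lem::kernel}. By~\eqref{eq::five} there are no edges of types $3$ and $4$. Edges of type $5$ avoid $K_0$ and so are poor. They form $O(2^{n\phi_5(z)})$ components, each with at most $5L$ vertices.

Let $Z$ and $W$ be the sets of vertices outside $K$ that lie in edges of types $5$ and $2$, respectively. These sets may overlap. Let $U$ be the set of non-isolated vertices outside $K\cup Z\cup W$. We build a matrix as follows.
\begin{itemize}
\item In a first block of $(\phi_5(z)^++o(1))n$ rows, give distinct labels to the components, and give each vertex of $Z$ the label of its component.
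\item In a second block of $(3.19\,\phi_2(z)^++o(1))n$ rows, give the vertices of $W$ the columns of a matrix that is both $1$- and $2$-separable.
\item Give the vertices of $U$ distinct columns, using both blocks and further rows if necessary.
\end{itemize}
All other entries are zero. By~\eqref{eq::five} and~\eqref{eq::sum}, $(0.558+o(1))n$ rows are enough. We add a bounded number of tests: each vertex of $K$, the pools $U$ and $[t]\setminus(K\cup W)$, and, for each $i\le5L$, the pool formed by the $i$th vertices of all components, with $K$ removed.

Let $S$ be the defective set and $T=S\setminus K$. The added tests reveal $S\cap K$ and $|T|$. They also show whether $T$ meets $U$ and whether $T\subset W$. If $T$ meets $U$, it is a single vertex, identified by its column. If $T\subset W$ and $|T|\le2$, the second block identifies $T$. In the remaining case, either $S$ has type $5$ or $T$ is a single vertex of $Z$. Then $T$ lies in one component. The first block identifies this component, and the last $5L$ pools identify $T$ inside it. Letting $\varepsilon\to0$, we obtain
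$$
R_2(5)\ge\frac{h(1/8)-2.688/8}{1+0.558/8}>0.194.
$$

\begin{proof}[Proof of Proposition~\ref{pr::rich}]
By~\eqref{eq::sigma} and~\eqref{eq::five}, sets of size $1$ or $2$ are never rich. Let $k\in\{3,4\}$ and $j=5-k$. For $|C|=k$, the number $t^{-2j}\,\mathbb E\,\sigma_y(C)^2$ is the probability that each of two independent $j$-tuples of random columns completes $x(C)$ to $y$.

Mark the ones in the $k$ common columns by $u$, and those in the other $2j$ columns by $v$. The admissible patterns of a row in which $y$ equals $1$ have generating function
$$
G=\big((1+u)^k-1\big)(1+v)^{2j}+\big((1+v)^j-1\big)^2.
$$
If $G\le1$, then~\eqref{eq::t} gives
$$
\sum_{|C|=k}\mathbb E\,\sigma_y(C)^2\le\big(2^{(k+2j)\lambda}u^kv^{2j}\big)^{-n}.
$$
Take $(u,v)=(0.124,\,0.25)$ for $k=4$ and $(u,v)=(0.115,\,0.2)$ for $k=3$. In both cases $G<1$, and the right-hand side is at most $2^{-0.08n}$. So the expected number of rich sets is at most $2\cdot2^{-0.06n}$. Disjoint sets are rich independently of each other. The failure probability is therefore at most $2^N(2\cdot2^{-0.06n})^L$, which tends to $0$ for large $L$.
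\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr::poor}]
A larger component contains poor edges $S_1,\ldots,S_L$ such that each $S_i$ with $i>1$ meets $S_1\cup\dots\cup S_{i-1}$ in a set $C$ with $1\le|C|\le4$. Fix $S_1,\ldots,S_{i-1}$ and their columns. There are at most $(5L)^4$ choices of $C$, and $C$ must not be rich. The columns of $S_i\setminus C$ are independent of the fixed ones. So the expected number of choices of $S_i$ is at most $(5L)^42^{-n/100}$. The failure probability is at most
$$
2^Nt^5\big((5L)^42^{-n/100}\big)^{L-1},
$$
which tends to $0$ for large $L$.
\end{proof}
This completes the proof of the theorem.
\end{proof}

\section{Limits of the second stage}\label{sec::limit}

A \textit{$(k,L)$ list-decoding code} is a matrix in which the union of any $k$ columns covers fewer than $L$ other columns. Let $N(t,k,L)$ be the least number of rows of such a code with $t$ columns, and put
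$$
R_{ld}(k)=\sup_L\varlimsup_{t\to\infty}\frac{\log t}{N(t,k,L)}.
$$
The random coding bound~\eqref{eq::rho} says that $R_{ld}(k)\ge\varrho(k)$.

\begin{theorem}\label{th::limit}
Suppose that $1/R_{ld}(k)\ge\gamma k-O(\sqrt k)$ for a constant $\gamma>0$. Then
$$
1/R_2(s)\ge\gamma s-O\big(\sqrt{s\log s}\big).
$$
\end{theorem}

If the random coding bound is tight, the hypothesis holds with $\gamma=e\ln2$. In that case the second term of~\eqref{eq::large} is optimal up to a factor $O(\sqrt{\log s})$. The proof uses the standard device of hiding defectives among covered columns; compare~\cite{dgv}.

\begin{proof}[Proof of Theorem~\ref{th::limit}]
Take optimal algorithms along a sequence $t\to\infty$ on which the first stage has $(a+o(1))\log t$ tests. Fix $2\le j<s$ and let $k=s-j$. Let $M-1$ be the largest number of other columns covered by a union of $k$ first-stage columns. We claim that
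\begin{equation}\label{eq::M}
\log M\ge(1-aR_{ld}(k)-o(1))\log t.
\end{equation}
Fix $\eta>0$ and $L>k/\eta$, and suppose that $M\le t^{1-2\eta}$. Keep each column independently with probability $t^{-\eta}/M$. The expected number of violations of the $(k,L)$ property is at most $t^{k-\eta L}=o(1)$. Hence there is a $(k,L)$ list-decoding code with the same rows and at least $t^{1-\eta}/(2M)$ columns. So, whether or not $M\le t^{1-2\eta}$, we have $\log M\ge(1-2\eta-aR_{ld}(k)-o(1))\log t$. This proves~\eqref{eq::M}.

Let the defectives be a $k$-set attaining $M-1$ together with any $j$ of the other columns that it covers. All these sets give the same first outcome. So the second stage must be $j$-separable on these $M-1$ columns. By~\cite{dr82,lectures}, there is an absolute constant $c>0$ such that $N_1(m,j)\ge c(j^2/\log j)\log m$ for all sufficiently large $m$. Therefore
\begin{equation}\label{eq::conv}
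\frac1{R_2(s)}\ge a+\frac{cj^2}{\log j}\big(1-aR_{ld}(s-j)\big)^+.
\end{equation}

Write $a=\gamma(s-u)$ with $u\le s$, and let $A$ be a large constant. If $u\le A\sqrt{s\log s}$, the first term of~\eqref{eq::conv} suffices. Otherwise take $j=\lfloor u/2\rfloor$. For large $s$ the hypothesis gives
$$
aR_{ld}(s-j)\le\frac{s-u}{s-u/2-O(\sqrt s)}\le1-\frac u{3s}.
$$
The second term of~\eqref{eq::conv} is then $\Omega(u^3/(s\log s))$. This exceeds $\gamma u$ when $A$ is large, and so $1/R_2(s)\ge\gamma s$.
\end{proof}

\section{Conclusion}\label{sec::conclusion}

Using pools at the second stage improves the bound of~\cite{v19} for every $s\ge5$ and saves at least a constant multiple of $\sqrt s\log t$ tests for large $s$.

Two questions are not settled here. The first is the exact value of $R_2(5)$, which lies between $0.194$ and $0.2$. The second is whether $1/R_2(s)=(e\ln2+o(1))s$. By Theorem~\ref{th::limit}, a smaller leading constant would yield list-decoding codes that beat the random coding bound.

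\appendix

\begin{proof}[Proof of Lemma~\ref{lem::kernel}]
Let $L$ be a large constant. Fix $y$ and a set $C$ of size $s-j<s$, and condition on the columns of $C$. Let $\mathcal F$ be the family of $j$-sets $T$ for which $C\cup T$ is an edge, and put $M=2^{n\phi_j(z)}$. We look for a set $D(y,C)$ of at most $sL$ vertices that meets all but at most $M$ members of $\mathcal F$.

If there is no such set, a greedy choice produces more than $M^L$ sequences of $L$ pairwise disjoint members of $\mathcal F$. By independence, the expected number of these sequences is at most $\sigma_y(C)^L$. By~\eqref{eq::sigma} and Markov's inequality, the failure probability is at most $2^{-\varepsilon nL}$.

Similarly, the expected number of columns covered by $y$ is $t\binom{zn}n/\binom Nn\le2^{n(\phi_0(z)-\varepsilon)}$. Counting sequences of $L$ distinct covered columns shows that their number exceeds $L+2^{n\phi_0(z)}$ with probability at most $2^{-\varepsilon nL}$. There are $2^{O(n)}$ pairs $(y,C)$. So for large $L$, with probability tending to $1$, all sets $D(y,C)$ exist and the third claim holds.

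Given $y$ and $K_0$, define
$$
K_{i+1}=K_i\cup\bigcup_{C\subset K_i,\ |C|<s}D(y,C),\qquad K=K_s.
$$
The size of $K$ is bounded. Edges inside $K$ get type $0$. For any other edge $S$, the $s+1$ numbers $|S\cap K_i|$, $0\le i\le s$, are non-decreasing and less than $s$. Take the least $i$ with $S\cap K_i=S\cap K_{i+1}$, call this set $C$, and give $S$ the type $j=s-|C|$. The first claim is immediate.

The set $S\setminus C$ avoids $D(y,C)\subset K_{i+1}$. So each of the boundedly many sets $C\subset K$ of size $s-j$ accounts for at most $2^{n\phi_j(z)}$ edges. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem::sep}]
Let $p=1-2^{-1/j}$, and take $2t$ independent uniform columns of length $N$ and weight $\lfloor pN\rfloor$. Suppose that two $j$-sets with $j-i$ common elements have equal unions with probability at most $2^{-E_iN+o(N)}$. There are at most $(2t)^{j+i}$ such pairs. Deleting one column for each coincidence gives
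$$
R_1(j)\ge\min_{1\le i\le j}\frac{E_i}{j+i-1}.
$$

If the entries were independent and equal to $1$ with probability $p$, a row would separate the two sets with probability $2(1-p)^j(1-(1-p)^i)=1-2^{-i/j}$. Conditioning on the weights of the $j+i$ columns costs a factor $2^{o(N)}$. So we may take $E_i=i/j$, and every term with $i\ge2$ is at least $2/(j^2+j)$.

For $i=1$, mark the ones in the $j-1$ common columns by $u=p/(1-p)$, and those in the other two columns by $2u$. The row patterns that do not separate the sets have generating function
\begin{align*}
G&=\big((1+u)^{j-1}-1\big)(1+2u)^2+1+4u^2\\
&=2+2p+O(p^2).
\end{align*}
Since $h(p)+p\log u=1/j$ and $p=(\ln2)/j+O(j^{-2})$, we may take
$$
E_1=\frac{j+1}j+2p-\log G=\frac{2\ln2}j+O(j^{-2}).
$$
As $2\ln2<2$, the lemma follows.
\end{proof}

\begin{proof}[Verification of Table~\ref{table::comp} for $6\le s\le10$]
We use the parameters below. The last three rows are upper bounds.
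\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$s$&6&7&8&9&10\\\hline
$\lambda$&3.03&3.278&3.61&3.652&3.902\\
$w$&0.1&0.084&0.07&0.061&0.054\\
$J$&2&2&2&3&3\\
$z_*$&4.24&5.26&6.19&6.9&7.7\\
$v$&0.275&$1/5$&$1/6$&$1/8$&$1/8$\\\hline
$\phi_0(z_*)$&0.312&0.414&0.340&0.468&0.388\\
$\phi_J(z_*,v)$&0.307&0.411&0.340&$-0.011$&$-0.004$\\
$b$&1&1.33&1.09&3.32&2.85\\\hline
\end{tabular}
\end{center}
In each column $\lambda>\lambda_j$ for all $j>J$, so $J(z)\le J$ by~\eqref{eq::flat}. Also $\phi_1\le\lambda_1-\lambda<0.7$. The function $\phi_0$ increases, so $\mu(z)\le\phi_0(z_*)$ for $z\le z_*$. Since $z_*>s-J$ and $v<2^{1/J}-1$, we have $\phi_J(z)\le\phi_J(z_*,v)$ for $z\ge z_*$.

For $s\le8$ these facts and~\eqref{eq::R1} give
$$
b\le3.19\max\{\phi_0(z_*),\ \phi_2(z_*,v)\}.
$$
For $s=9,10$ and $z\ge z_*$ we have $J(z)=2$ and $\mu(z)\le2(\lambda_2-\lambda)$, so
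$$
b\le\max\{\phi_0(z_*)/0.141,\ 6.38(\lambda_2-\lambda)\}.
$$
This yields the last row. Substituting it in~\eqref{eq::main} gives the entries of Table~\ref{table::comp}.
\end{proof}

\end{document}
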